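# Real spectral triples on noncommutative tori without equivariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paschke–Sitarz and Venselaar studied real spectral triples on the noncommutative $n$-torus under the assumption that the whole triple is torus-equivariant. We remove this assumption. For Diophantine $\theta$, every real spectral triple of spinor rank $2^{\lfloor n/2\rfloor}$ is the Dirac operator of a constant metric plus a smooth potential. For almost every $\theta$ we give the complete list. Among simple tori the Diophantine condition is necessary as well as sufficient. We also correct the equivariant classification: there are $2^{n-1}(2^n+1)$ types of real structure, not $2^n$.

## 1. Introduction

### 1.1 Setting

Fix $n\ge2$, and put $\nu=2^{\lfloor n/2\rfloor}$, $S=\mathbb C^\nu$ and $e(t)=e^{2\pi it}$. For a real antisymmetric $n\times n$ matrix $\theta$, let $\mathcal A$ be the algebra of series $\sum_{x\in\mathbb Z^n}a_xU_x$ with rapidly decreasing coefficients, where
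$$U_xU_y=e(\tfrac12x\cdot\theta y)U_{x+y},\qquad U_x^*=U_{-x}.$$
It has the trace $\tau(a)=a_0$ and the derivations $\delta_jU_x=x_jU_x$. We call $\theta$

* *nondegenerate* if $\theta k\notin\mathbb Z^n$ for all $k\in\mathbb Z^n\setminus\{0\}$;
* *Diophantine* if $\operatorname{dist}(\theta k,\mathbb Z^n)\ge c|k|^{-s}$ for some $c,s>0$ and all such $k$;
* *generic* if it is Diophantine and the Pfaffians of its even principal submatrices, including the empty Pfaffian $1$, are linearly independent over $\mathbb Q$.

For nondegenerate $\theta$, the algebra $\mathcal A$ is simple with centre $\mathbb C$, and $\tau$ is its only tracial state. Almost every $\theta$ is generic. For $n=2$, every Diophantine $\theta$ is generic.

A *real spectral triple* $(\mathcal A,H,D,J,\Gamma)$ satisfies the following axioms [C2, GVF].

* **(A1)** $\mathcal A$ is unitally $*$-represented on $H\neq0$. The operator $D$ is self-adjoint, with compact resolvent whose singular values are $O(k^{-1/n})$. Each $a$ preserves $\operatorname{Dom}D$, and $[D,a]$ is bounded. For even $n$, $\Gamma$ is a grading commuting with $\mathcal A$ and anticommuting with $D$. For odd $n$, $\Gamma=1$.
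* **(A2) Regularity.** $\mathcal A$ and $[D,\mathcal A]$ lie in the smooth domain of $[|D|,\cdot\,]$.
* **(A3) Finiteness.** For some projection $P\in M_r(\mathcal A)$ there is a unitary left-module map $H\to L^2(\mathcal A,\tau)^rP$ carrying $H^\infty=\bigcap_k\operatorname{Dom}D^k$ onto $\mathcal A^rP$.
* **(A4) Reality.** $J$ is antiunitary, with $J^2=\epsilon$, $JD=\epsilon'DJ$ and, for even $n$, $J\Gamma=\epsilon''\Gamma J$. The signs are the usual ones for dimension $n$. Each $b^o=Jb^*J^{-1}$, $b\in\mathcal A$, commutes with $\mathcal A$ and $[D,\mathcal A]$.
* **(A5) Orientability.** $\Gamma=\pi_D(z)$ for a Hochschild cycle $z\in Z_n(\mathcal A,\mathcal A\otimes\mathcal A^o)=Z_n(\mathcal A,\mathcal A)\otimes\mathcal A^o$. Here $\pi_D(a_0\otimes b^o\otimes a_1\otimes\dots\otimes a_n)=a_0b^o[D,a_1]\cdots[D,a_n]$.

The usual form of (A3) has the functional $a\mapsto\operatorname{Tr}_\omega(a|D|^{-n})$ in place of $\tau$. This functional is a trace [GVF, Ch. 10], and it is torus-invariant for an equivariant triple. It is therefore a multiple of $\tau$ in the settings of all four theorems below, and the two forms agree. We do not assume Poincaré duality (nondegeneracy of the intersection form), but all our examples satisfy it.

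The *rank* is the real number $(\tau\otimes\operatorname{Tr})(P)$. Rank $\nu$ is the analogue of the multiplicity condition that singles out spinors in [C3]. An *equivalence* of triples is a unitary intertwining $D$, $J$, $\Gamma$ and each $a\in\mathcal A$.

### 1.2 Previous results

A triple is *equivariant* if there are self-adjoint operators $\nabla_1,\dots,\nabla_n$, with an orthonormal basis of joint eigenvectors, such that $e(t\cdot\nabla)$ commutes with $D,J,\Gamma$ and conjugates $U_x$ to $e(t\cdot x)U_x$.

Paschke and Sitarz [PS] found four equivariant real structures for $n=2$. Venselaar [V, Theorems A and C] states that, for all $n$, the irreducible equivariant triples are the isospectral deformations of the $2^n$ spin structures of a flat torus. Ćaćić [Ća] proved a reconstruction theorem for general Connes–Landi deformations. It also assumes equivariance, and it prescribes the right action. The familiar curved Dirac operators on noncommutative tori require modified reality and first-order conditions [DS]. I know of no earlier classification from the axioms alone, even for $n=2$.

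### 1.3 New results

A *Clifford system* is a tuple $G=(G_1,\dots,G_n)$ of Hermitian operators on $S$ with $G_iG_j+G_jG_i=2g_{ij}$, where $g$ is a positive definite real matrix. For even $n$ it includes a grading $\Gamma$ anticommuting with the $G_j$. Up to unitary equivalence, it amounts to a constant metric and an orientation. Write $G(x)=\sum x_jG_j$. There is an antiunitary $C_G$, unique up to phase, with $C_GG_jC_G^{-1}=-\epsilon'G_j$. It satisfies $C_G^2=\epsilon$ and, for even $n$, $C_G\Gamma=\epsilon''\Gamma C_G$ [GVF].

A *line bimodule* is an $\mathcal A$-bimodule that is finitely generated projective of rank one on each side, with each action giving all endomorphisms of the other.

**Theorem A.** *Let $\theta$ be nondegenerate. Every real spectral triple has rank $\nu$ or rank at least $\sqrt2\,\nu$. If the rank is $\nu$, then $H^\infty=\mathcal L\otimes S$ for a line bimodule $\mathcal L$, and*
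$$[D,a]=\sum_j\delta_j(a)\otimes G_j+\sum_{k\ne0}[U_k,a]\otimes b_k .\tag{1}$$
*Here $G$ is a Clifford system, $b_k\in\operatorname{End}S$, and $\operatorname{dist}(\theta k,\mathbb Z^n)\|b_k\|$ decreases rapidly.*

A *potential* is an operator $V=w+\epsilon'JwJ^{-1}$ with $w=w^*\in\mathcal A\otimes\operatorname{End}S$, where $w$ is odd if $n$ is even.

The *models* are defined as follows. For $p\in\{0,1\}^n$ let $H=\ell^2(\mathbb Z^n+p/2)\otimes S$. On the standard basis $f_\mu$ of the first factor, put
$$U_xf_\mu=e(\tfrac12x\cdot\theta\mu)f_{\mu+x},\qquad\nabla_jf_\mu=\mu_jf_\mu,\qquad D_G=\sum_j\nabla_j\otimes G_j.\tag{2}$$
There are two kinds of real structure, with $J_0$ antilinear in both.

* **Type $(p,q)$**, for $q\in\{0,1\}^n$ with $p\cdot q$ even: $J=J_0\otimes C_G$, where $J_0f_\mu=e(q\cdot\mu/2)f_{-\mu}$.
* **Flip type**, for $4\mid n$, $p=0$ and $t\in\mathbb R^n$: $J=J_0\otimes C_G\Gamma$, where $J_0f_\mu=e(t\cdot\mu)f_\mu$.

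There are $2^{n-1}(2^n+1)$ admissible pairs $(p,q)$. The flip structures are conjugate to one another under translations of the torus.

**Theorem B (rigidity).** *Consider real spectral triples of rank $\nu$. No equivariance is assumed.*

*(a) If $\theta$ is Diophantine, then*
$$D=\sum_j\nabla_j\otimes G_j+V\quad\text{on }\mathcal L\otimes S,\tag{3}$$
*where $V$ is a potential and $\nabla$ is a Hermitian connection on $\mathcal L$ with $[\nabla_j,a]=\delta_j(a)$ and $[\nabla_i,\nabla_j]\in\mathbb C$.*

*(b) If $\theta$ is generic, then up to equivalence the triples are exactly the models with $D=D_G+V$ and $V$ an arbitrary potential. No flip triple is equivalent to one of type $(p,q)$. If one Clifford system is fixed for each metric and orientation, distinct data $(G,p,q,V)$ give inequivalent triples.*

For $n=2$, the odd elements of $\mathcal A\otimes\operatorname{End}S$ are the one-forms. So every rank-two real spectral triple on a Diophantine two-torus is an inner fluctuation of a flat one, with one of ten real structures.

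**Theorem C (sharpness).** *If $\theta$ is nondegenerate and not Diophantine, there is a real spectral triple of rank $\nu$ that is not of the form (3). For $n\ge3$ it can be chosen so that no pull-back by a $*$-automorphism of $\mathcal A$ has that form.*

**Theorem D (the equivariant case).** *Let $\theta$ be arbitrary. In an equivariant real spectral triple of any rank, $D=\sum\nabla_jG_j+b+b'$. Here $G$ is a direct sum of multiples of finitely many Clifford systems, and $b,b'$ are bounded and commute with $\mathcal A^o,\mathcal A$ respectively. The equivariant triples of rank $\nu$ are exactly the models of type $(p,q)$ with a potential in $1\otimes\operatorname{End}S$.*

Theorem D corrects the earlier statements in two ways. First, they list only the types $q=0$. The argument in [V] shows that a certain phase has square $1$ and then sets it equal to $1$, and [PS] omits the corresponding angles $\pi$. Second, irreducibility does not force rank $\nu$; see Example 6.3.

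Our proofs do not use Connes' reconstruction theorem. We recover the Clifford matrices as ergodic averages (§2). The main difficulty is to show that these averages preserve smooth spinors (§3).

## 2. The symbol

In this section $\theta$ is arbitrary. Applying $J$ to (A3) identifies the right module $H^\infty$ with the columns $P\mathcal A^r$. Hence $\mathcal M=(\mathcal A^o)'$ is a finite von Neumann algebra. Normalising $\tau\otimes\operatorname{Tr}$ gives a faithful normal tracial state $\operatorname{tr}$ on it, with Hilbert norm $\|\cdot\|_2$. The weakly dense $*$-subalgebra
$$\mathcal B=\{T\in\mathcal M:TH^\infty\subset H^\infty\}\cong PM_r(\mathcal A)P$$
consists of all right-linear endomorphisms of $H^\infty$. It contains $\mathcal A$, $[D,\mathcal A]$ and $\Gamma$. The embedding $\mathcal A\subset\mathcal B$ has no a priori relation to the matrix entries.

Let $\sigma_x=\operatorname{Ad}U_x$. This is an action of $\mathbb Z^n$, with generators $\sigma_j=\sigma_{e_j}$. Put
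$$m_R=R^{-n}\sum_{x\in\{0,\dots,R-1\}^n}\sigma_x .$$
The fixed algebra $\mathcal C\subset\mathcal M$ is the joint commutant of $\mathcal A$ and $\mathcal A^o$. Let $E:\mathcal M\to\mathcal C$ be the trace-preserving conditional expectation. By the mean ergodic theorem, $m_RT\to E(T)$ in $\|\cdot\|_2$. Since the sequence is bounded, it also converges strongly.

Define self-adjoint elements of $\mathcal B$ by
$$c(x)=[D,U_x]U_x^*=D-\sigma_x(D).$$
They satisfy
$$c(x+y)=c(x)+\sigma_xc(y)=c(y)+\sigma_yc(x).\tag{4}$$
Thus $\|c(x)\|=O(|x|)$, and $[D,a]=\sum a_xc(x)U_x$ because $D$ is closed. The map $G(x)=E(c(x))$ is additive, so $G(x)=\sum x_jG_j$ with self-adjoint $G_j\in\mathcal C$. We call $G$ the *symbol*. Averaging (4) over $y$ gives
$$c(x)=m_Rc(x)+\beta_R-\sigma_x\beta_R,\tag{5}$$
where $\beta_R\in\mathcal B$ is the average of the $c(y)$. Write $s_n(G)=\sum_\pi\operatorname{sgn}(\pi)G_{\pi1}\cdots G_{\pi n}$.

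**Proposition 2.1.** *Every irreducible representation of the unital $C^*$-algebra $\mathfrak G$ generated by the $G_j$ sends them to a Clifford system. Moreover, $\mathfrak G$ contains a unital copy of $M_\nu(\mathbb C)$.*

*Proof. Step 1: $s_n(G)$ is invertible.* Fix a cycle $z=\sum a_0\otimes\dots\otimes a_n\in Z_n(\mathcal A,\mathcal A)$. For derivations $d_i:\mathcal A\to\mathcal M$ put
$$I_z(d_1,\dots,d_n)=E\Big(\sum a_0\,d_1(a_1)\cdots d_n(a_n)\Big).$$
Since $E\sigma_x=E$, we have $E(aT)=E(Ta)$ for $a\in\mathcal A$. So $I_z$ depends only on the Hochschild class of the cup product $d_1\cup\dots\cup d_n$. In particular it vanishes if some $d_i$ is inner. Also, $I_z(\delta_{j_1},\dots,\delta_{j_n})$ is antisymmetric in the indices, because $\delta_i\cup\delta_j+\delta_j\cup\delta_i$ is the coboundary of $-\delta_i\delta_j$.

We may therefore replace $D$ by $D-\beta_R$ in $E(\pi_D(z))$. By (5), $[D-\beta_R,a]=\sum a_x\,m_R(c(x))U_x$. This converges boundedly and strongly to $\sum_jG_j\delta_j(a)$. Hence
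$$E(\pi_D(z))=s_n(G)\,I_z(\delta_1,\dots,\delta_n),$$
and the last factor lies in $\mathcal A''$.

By (A5), $\Gamma=\sum_lb_l^o\pi_D(z_l)$ for finitely many cycles $z_l$. Apply $m_R$, which fixes $\Gamma$ and $\mathcal A^o$, and let $R\to\infty$. We obtain $\Gamma=s_n(G)Z$, with $Z$ commuting with all $G_j$. So $s_n(G)$ is invertible.

*Step 2: $G(x)^2$ is central in $\mathfrak G$.* As in the commutative theory [C3], this comes from regularity. Fix $x,y\in\mathbb Z^n$ and put
$$B_k=k^{-1}\sigma_{kx}(D)=k^{-1}(D-c(kx)).$$
By (5) and the cocycle identity for $m_Rc$,
$$\|k^{-1}c(kx)-G(x)\|_2\le\|m_Rc(x)-G(x)\|_2+2\|\beta_R\|/k.$$
Thus $B_k\xi\to-G(x)\xi$ for $\xi\in\operatorname{Dom}D$, which implies strong resolvent convergence. Write $|t|=f(t)(t+i)$ with $f$ bounded and continuous. Then $f(B_k)$ converges strongly, so $|B_k|\xi\to|G(x)|\xi$ on $\operatorname{Dom}D$.

The operators $T_k=\sigma_{kx}(c(y))$ are uniformly bounded, and (A2) gives
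$$\|[|B_k|,T_k]\|=k^{-1}\|[|D|,c(y)]\|\to0.$$
Testing against vectors in $\operatorname{Dom}D$ shows that the bounded sequence $[|G(x)|,T_k]$ tends weakly to $0$. The normal map $E$ sends each term to $[|G(x)|,G(y)]$. This commutator therefore vanishes.

*Step 3.* By polarisation, $g_{ij}=\frac12(G_iG_j+G_jG_i)$ is central in $\mathfrak G$. In an irreducible representation, $g$ is a real positive semidefinite matrix. If it were singular, then $G(v)=0$ there for some $v\ne0$. This would give $s_n(G)=0$ there, contrary to Step 1. So $g$ is positive and invertible over the centre. The elements $\gamma_i=\sum_j(g^{-1/2})_{ij}G_j$ are $n$ anticommuting self-adjoint unitaries, and the first $2\lfloor n/2\rfloor$ of them generate $M_\nu(\mathbb C)$. ∎

## 3. Proof of Theorem A

Let $\theta$ be nondegenerate. By (A3), $\mathcal N=\mathcal A''$ is a II$_1$ factor. Proposition 2.1 gives $H=H_0\otimes S$, with both actions on $H_0$. Because of $J$, the left and right von Neumann dimensions of $H_0$ both equal $d=\text{rank}/\nu$.

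On $H_0$, the commutant $\mathcal N'$ has coupling constant $1/d$. So the subfactor $(\mathcal A^o)''\subset\mathcal N'$ has index $d^2$. By Jones' theorem [Jo], an index is either $1$, in which case the factors coincide, or at least $2$. This proves the rank assertion.

From now on $d=1$. Then
$$\mathcal M=\mathcal N\otimes\operatorname{End}S,\qquad\mathcal C=1\otimes\operatorname{End}S,$$
and $G$ is a Clifford system. The expectation $E_{\mathcal N}=\mathrm{id}\otimes\operatorname{tr}$ onto $\mathcal N$ commutes with $\sigma$.

So far the $G_j$ are only strong limits of smooth operators.

**Proposition 3.1.** $\mathcal C\subset\mathcal B$.

The equations $\sigma_j\psi=\psi$ that define $\mathcal C$ have small divisors. We add further linear equations, also satisfied by $\mathcal C$, that remove them. These come from exterior powers of the cocycle $c$. The idea is analogous to the use of minors in Reshetnyak's proof of Liouville's rigidity theorem.

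*Proof.* **Step 1: smooth coordinates on $\mathcal B$.** We use the quasi-basis construction for bimodules of finite index [KW].

Let $(\xi|\eta)\in\mathcal A$ be the left inner product from (A3), so that $\langle\eta,a\xi\rangle=\tau(a(\xi|\eta))$. Choose finitely many $\xi_j\in H^\infty$ with $\xi=\sum_j(\xi|\xi_j)\xi_j$ for all $\xi\in H^\infty$.

In the column picture of the right module, put $\Theta_{\xi,\eta}=\xi\eta^*$. These operators span $\mathcal B$, and $\sum_i\Theta_{\eta_i,\eta_i}=1$ for the columns $\eta_i$ of $P$. From $\operatorname{tr}(a\Theta_{\xi,\eta})=\nu^{-1}\langle\eta,a\xi\rangle$ we get $E_{\mathcal N}(\Theta_{\xi,\eta})=\nu^{-1}(\xi|\eta)$. Hence
$$E_{\mathcal N}(\mathcal B)\subset\mathcal A.\tag{6}$$
Enumerate the elements $\sqrt\nu\,\Theta_{\eta_i,\xi_j}$ as $v_1,\dots,v_\ell$. For $T\in\mathcal B$,
$$\sum_lv_lE_{\mathcal N}(v_l^*T)=\sum_{i,j}\Theta_{\eta_i,\xi_j}\,(\xi_j|T^*\eta_i)=\sum_i\Theta_{\eta_i,T^*\eta_i}=T.$$
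So $\iota\psi=(E_{\mathcal N}(v_l^*\psi))_l$ is an isometry $L^2(\mathcal M)\to L^2(\mathcal N)^\ell$, with adjoint $\iota^*(a_l)=\sum v_la_l$.

**Step 2: a closed form.** Let $\Lambda$ be the complex exterior algebra on $\zeta_1,\dots,\zeta_n$. Give $\mathcal M\otimes\Lambda$ the twisted product $\zeta_jT=\sigma_j(T)\zeta_j$. The graded commutator with $\sum\zeta_j$ is a graded derivation of square zero:
$$\partial(T\zeta_I)=\sum_j(\sigma_jT-T)\,\zeta_j\zeta_I.$$
Put $\mathbf c=\sum c(e_j)\zeta_j$ and $\mathbf G=\sum G_j\zeta_j$. By (4), $\partial\mathbf c=0$. By (5), $\mathbf c=m_R\mathbf c-\partial\beta_R$, so $\mathbf c^k-(m_R\mathbf c)^k$ is exact. Since $E\partial=0$, letting $R\to\infty$ gives $E(\mathbf c^k)=\mathbf G^k$.

Let $Y=\Lambda\oplus\Lambda$ and
$$\Omega=(\exp\mathbf c,\ \Gamma\exp\mathbf c)\in\mathcal B\otimes Y.$$
Then $\partial\Omega=0$ and $E\Omega=(\exp\mathbf G,\Gamma\exp\mathbf G)$.

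For $\Xi=\sum T_\alpha\otimes y_\alpha\in\mathcal M\otimes Y$ and $\psi\in L^2(\mathcal M)$, write
$$\Xi[\psi]=\sum E_{\mathcal N}(T_\alpha\psi)\otimes y_\alpha\in L^2(\mathcal N)\otimes Y.$$
Let $Y_0=\{(E\Omega)[X]:X\in\mathcal C\}\subset Y$, and let $Q$ be the orthogonal projection onto $Y_0^\perp$. Then $QE\Omega=0$.

**Step 3: ellipticity.** Let $v=\sum v^j\zeta_j$ be real and nonzero. We claim that $y\mapsto v\wedge y$ is injective on $Y_0$.

After a real change of basis, $\mathbf G=\sum\gamma_i\zeta_i'$, where the $\gamma_i$ are anticommuting self-adjoint unitaries and $\zeta_1'$ is a multiple of $v$. Then $\exp\mathbf G=\sum_I\gamma_I\zeta'_I$. If $v\wedge(E\Omega)[X]=0$, then
$$\operatorname{tr}(\gamma_IX)=\operatorname{tr}(\Gamma\gamma_IX)=0\quad\text{whenever }1\notin I.$$
For either parity of $n$, the matrices $\gamma_I$ and $\Gamma\gamma_I$ with $1\notin I$ span $\operatorname{End}S$. So $X=0$, which proves the claim. We have also shown that the coefficients of $E\Omega$ span $\mathcal C$.

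By compactness, $|y|\le C(|v\wedge y|+|Qy|)$ for all $y\in Y$ and all real unit vectors $v$.

On the Fourier mode $U_k$, the operator $\partial$ is exterior multiplication by $\lambda_k=\sum_j(e((\theta k)_j)-1)\zeta_j$. This is nonzero for $k\neq0$. Let $\Pi$ be the bounded Fourier multiplier on $L^2(\mathcal N)\otimes Y$ equal to $|\lambda_k|^{-1}\lambda_k\wedge$ for $k\ne0$, and to $0$ for $k=0$. It kills closed forms.

The vector $\lambda_k/|\lambda_k|$ is within $O(|\lambda_k|)$ of $i$ times a real unit vector. Applying the preceding inequality mode by mode therefore gives
$$\|\eta\|\le C\Big(|\tau(\eta)|+\|\Pi\eta\|+\|Q\eta\|+\sum_j\|\sigma_j\eta-\eta\|\Big),\qquad\eta\in L^2(\mathcal N)\otimes Y.\tag{7}$$

**Step 4: a spectral gap.** Consider the bounded operator
$$\mathcal R\psi=\big(\sigma_1\psi-\psi,\ \dots,\ \sigma_n\psi-\psi,\ \Pi(\Omega[\psi])\big)$$
on $L^2(\mathcal M)$. Its kernel is $\mathcal C$, since $\Omega[X]$ is closed for $X\in\mathcal C$. We show that $\mathcal R$ is bounded below on $\mathcal C^\perp$.

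Otherwise there are unit vectors $\psi_i\perp\mathcal C$ with $\mathcal R\psi_i\to0$. Every weak limit point is invariant and orthogonal to $\mathcal C$, so $\psi_i\to0$ weakly. For $k\ne0$, some $\sigma_j$ multiplies $U_k$ by a phase different from $1$. Almost invariance of $\psi_i$ then gives $\langle\psi_i,U_k\psi_i\rangle\to0$. Hence $\langle\psi_i,a\psi_i\rangle\to\tau(a)$ for all $a\in\mathcal A$.

The map $E_{\mathcal N}$ is an average of $\nu^2$ unitary conjugations, one of which is the identity. Thus $T^*T\le\nu^2E_{\mathcal N}(T^*T)$. Together with (6), this yields
$$\rho(T):=\limsup_i\|E_{\mathcal N}(T\psi_i)\|_2\le\limsup_i\|T\psi_i\|_2\le\nu\|T\|_2\qquad(T\in\mathcal B).\tag{8}$$
Extend the seminorm $\rho$ from $\mathcal B$ to $L^2(\mathcal M)$ by continuity. It satisfies $\rho(aT)\le\|a\|\rho(T)$ for $a\in\mathcal A$.

Fix $R$ and put $\eta_i=(m_R\Omega)[\psi_i]$. Almost invariance gives $\eta_i-m_R(\Omega[\psi_i])\to0$. As $i\to\infty$, the terms on the right of (7) behave as follows.

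* $\tau(\eta_i)\to0$, by weak convergence.
* $\Pi\eta_i\to0$, because $\Pi$ commutes with $m_R$.
* $\limsup\|Q\eta_i\|\le C\|m_R\Omega-E\Omega\|_2$, by (8) and $QE\Omega=0$.
* $\limsup\|\sigma_j\eta_i-\eta_i\|\le C/R$, because $\|(\sigma_j-1)m_R\|\le2/R$.

So $\rho$ of each coefficient of $m_R\Omega$ tends to $0$ as $R\to\infty$. By continuity, $\rho$ vanishes on the coefficients of $E\Omega$. It therefore vanishes on $\mathcal C$, then on the dense span of $\mathcal A\mathcal C$, and so everywhere. This contradicts $\sum_l\|E_{\mathcal N}(v_l^*\psi_i)\|_2^2=1$.

**Step 5: smoothness.** On $L^2(\mathcal N)^\ell$ put
$$Z=\iota\mathcal R^*\mathcal R\iota^*+1-\iota\iota^*.$$
Its kernel is the finite-dimensional space $\iota\mathcal C$. By Step 4, $0$ is isolated in its spectrum.

Let $\alpha_tU_k=e(t\cdot k)U_k$ be the torus action on $L^2(\mathcal N)$. By (6), the operators $\iota\iota^*$ and $a\mapsto\Omega[\iota^*a]$ are matrices of left multiplications by elements of $\mathcal A$. Likewise, $\iota\sigma_j^{\pm1}\iota^*$ is such a matrix composed with $\sigma_j^{\pm1}$. The multipliers $\sigma_j$ and $\Pi$ commute with $\alpha_t$. Hence $t\mapsto\alpha_tZ\alpha_{-t}$ is smooth in operator norm.

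By the Riesz formula, the same holds for the projection onto $\ker Z$. This projection therefore preserves the space $\mathcal A^\ell$ of smooth vectors. The image of $\mathcal A^\ell$ is dense in the finite-dimensional kernel, so it is the whole kernel. Thus $\iota\mathcal C\subset\mathcal A^\ell$, and $\mathcal C=\iota^*\iota\mathcal C\subset\mathcal B$. ∎

We can now finish the proof of Theorem A. By Proposition 3.1, $H^\infty=\mathcal L\otimes S$ for a bimodule $\mathcal L\subset H_0$. For $T\in\mathcal B$ and $X\in\mathcal C$, (6) gives $E_{\mathcal N}(TX)\in\mathcal A$. Since also $J\mathcal CJ^{-1}=\mathcal C$, we obtain
$$\mathcal B=\mathcal A\otimes\operatorname{End}S,\qquad\operatorname{End}_{\mathcal A}(H^\infty)=J\mathcal BJ^{-1}=\mathcal A^o\otimes\operatorname{End}S.\tag{9}$$
So $\mathcal L$ is a line bimodule.

The last step is the Fourier decomposition of derivations from [BEJ]. Write $c(x)=\sum_kU_k\otimes c_k(x)$, so that $c_0=G$. Equation (4) says
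$$(1-e(y\cdot\theta k))\,c_k(x)=(1-e(x\cdot\theta k))\,c_k(y).$$
For $k\neq0$, nondegeneracy gives a unique $b_k$ with $c_k(x)=(1-e(x\cdot\theta k))b_k$. This is (1) for $a=U_x$. Rapid decrease of the $c_k(e_j)$ gives the stated decay, and (1) follows for all $a$ by summation. ∎

## 4. Theorem B: the normal form

We prove here that every triple has the stated form. The axioms for the models are verified in §6.

### 4.1 Part (a)

Let $\theta$ be Diophantine. Then $b=\sum U_k\otimes b_k$ belongs to $\mathcal B$. The same Fourier computation shows that any derivation of $\mathcal A$ agrees on the $U_x$ with a linear combination of the $\delta_l$ plus an inner derivation. The linear combination is unique.

Choose a Hermitian connection on the left module $\mathcal L$, for example the Grassmann connection. This means symmetric operators $\nabla_j$ on $\mathcal L$ with $[\nabla_j,a]=\delta_j(a)$. The operator $[\nabla_j,a^o]$ is left-linear, so it equals $X_j(a)^o$ for a derivation $X_j$ of $\mathcal A$. Symmetry gives $X_j(a^*)=-X_j(a)^*$. Adding a self-adjoint element of $\mathcal A^o$ to $\nabla_j$ removes the inner part of $X_j$. We obtain
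$$[\nabla_j,a^o]=\sum_lK_{jl}\,\delta_l(a)^o\tag{10}$$
for a real matrix $K$. This holds first for $a=U_x$, and then for all $a$ because $\nabla_j$ is symmetric. The curvature $[\nabla_i,\nabla_j]$ commutes with both actions, so it is scalar.

Since $J$ normalises $\mathcal C$, it factors as $J_0\otimes C$, with antiunitaries whose squares are $\pm1$. Put $\nabla'=-J_0\nabla J_0^{-1}$. In vector notation,
$$[\nabla',a]=K\delta(a),\qquad[\nabla',a^o]=\delta(a)^o.$$
So $h=\nabla'-K\nabla$ has entries in $\mathcal A^o$, and $[h,a^o]=((1-K^2)\delta(a))^o$. Uniqueness of the decomposition gives $K^2=1$ and $h\in\mathbb R^n$. Conjugating once more by $J_0$ gives $Kh=h$. After replacing $\nabla$ by $\nabla+h/2$, we have
$$J_0\nabla J_0^{-1}=-K\nabla.\tag{11}$$

Put $D_G=\sum\nabla_j\otimes G_j$ and $V=D-D_G$. By (1), $b'=V-b$ is left-linear. By (9), it lies in $J\mathcal BJ^{-1}$. In particular $V$ is bounded.

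It follows that $\epsilon'JD_GJ^{-1}-D_G$ is bounded. By (11) it has the form $\sum\nabla_l\otimes T_l$. Conjugation by $U_x^*$ adds $\sum x_lT_l$ without changing the norm, so every $T_l$ vanishes. Hence
$$JD_G=\epsilon'D_GJ,\qquad\sum_jK_{jl}\,CG_jC^{-1}=-\epsilon'G_l.\tag{12}$$
Therefore $V=\epsilon'JVJ^{-1}$, and so $V=w+\epsilon'JwJ^{-1}$ with $w=\frac12(b+\epsilon'Jb'J^{-1})\in\mathcal B$. Since $V$ is self-adjoint, and odd for even $n$, we may replace $w$ by its self-adjoint part and, for even $n$, by its odd part. This proves (a).

### 4.2 Generic $\theta$

Elliott [E] proved that $K_0(\mathcal A)\cong\mathbb Z^{2^{n-1}}$ and that the range of the trace is generated by the $2^{n-1}$ Pfaffians. For generic $\theta$ the trace is therefore injective on $K_0$, so $[\mathcal L]=[\mathcal A]$. The trace of the curvature of a connection depends only on the $K_0$-class [C1]. So the scalars $[\nabla_i,\nabla_j]$ vanish.

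We trivialise this flat connection as in [CR]. Add a complementary module with a Hermitian connection. On the resulting free module, $\sum\nabla_j^2$ equals $\sum\delta_j^2$ plus lower-order terms with smooth coefficients. It therefore has compact resolvent and smooth eigenvectors. So the commuting operators $\nabla_j$ have a joint unit eigenvector $\xi_0\in\mathcal L$, say of weight $\mu_0$.

The vectors $U_x\xi_0$ have distinct weights, so they are orthonormal. They span a submodule of von Neumann dimension one, which must be $H_0$. With $f_{\mu_0+x}=e(-\frac12x\cdot\theta\mu_0)U_x\xi_0$ we obtain (2) on $\ell^2(\mu_0+\mathbb Z^n)$.

By (10), $U_x^o\xi_0$ is a phase times $U_{Kx}\xi_0$. So $K$ is integral, and the commutation relations make $K^T\theta K-\theta$ integral. The numbers $1$ and $\theta_{ij}$ ($i<j$) are rationally independent, so $\Lambda^2K=1$. Since $K^2=1$, this forces $K=\pm1$.

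### 4.3 The real structure

This step uses only (2), (11), (12) and $K=\pm1$. It is valid for every $\theta$.

By (11), $J_0f_\mu=\varphi(\mu)f_{-K\mu}$ for some phases $\varphi(\mu)$. For $\varphi=1$, a direct calculation shows that the left and right actions commute. A general $\varphi$ multiplies $U_x^o$ by a diagonal operator whose entries are the ratios $\varphi(\mu-x)/\varphi(\mu)$. The actions commute exactly when these ratios do not depend on $\mu$. Thus $\varphi(\mu)$ is a constant times $e(t\cdot\mu)$. A constant phase in $J$ is removed by conjugating with a scalar.

*Case $K=1$.* The set of weights is symmetric, so it is $\mathbb Z^n+p/2$. We have $J_0^2f_\mu=e(-2t\cdot\mu)f_\mu$. This is scalar only if $2t\in\mathbb Z^n$. So we may take $t=q/2$ with $q\in\{0,1\}^n$, and then $J_0^2=(-1)^{p\cdot q}$. By (12), $C=C_G$ up to phase. Thus $J^2=\epsilon$ exactly when $p\cdot q$ is even. This is type $(p,q)$.

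*Case $K=-1$.* Adding real constants to $\nabla$ preserves (11), so we may take $\mu_0=0$. Now $J_0^2=1$, and by (12) the unitary $C_G^{-1}C$ anticommutes with every $G_j$. This forces $n$ to be even and $C=C_G\Gamma$ up to phase. Then $J^2=\epsilon\epsilon''$. So $\epsilon''=1$, which means $4\mid n$. This is the flip type.

Conversely, these calculations show that the models satisfy (A4), and a potential preserves (A4).

### 4.4 Inequivalence

This step needs only nondegeneracy. In type $(p,q)$,
$$U_x^*U_x^of_\mu=e\big(x\cdot(q/2-\theta\mu)\big)f_\mu.$$
The joint eigenvalues determine $(q-\theta p)/2$ modulo $\mathbb Z^n+\theta\mathbb Z^n$. By nondegeneracy this determines $p$, and then $q$. In the flip type, $U_x^*U_x^o$ shifts weights by $-2x$, so it has no eigenvector for $x\ne0$.

An equivalence between two triples of the same type $(p,q)$ commutes with both actions. It therefore lies in $1\otimes\operatorname{End}S$. It also intertwines the symbols and the gradings. So the chosen Clifford systems coincide, the equivalence is a scalar, and the potentials are equal.

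## 5. Proof of Theorem D

Let $H_\mu$ be the weight spaces of an equivariant triple. Both $U_x$ and $U_x^o$ map $H_\mu$ unitarily onto $H_{\mu+x}$. So the rank is $\sum\dim H_\mu$, summed over one weight from each coset of $\mathbb Z^n$.

Let $\mathcal M_0\subset\mathcal M$ be the algebra of weight-preserving elements. Such an element is determined by its restrictions to these representative spaces, so $\mathcal M_0$ is finite-dimensional. It is $\sigma$-invariant and contains all $c(x)$ and $G_j$. Proposition 2.1 now gives the assertion about $G$.

Split $\mathcal M_0$ into eigenspaces of $\sigma$. By (4), the component of $c(x)$ belonging to a character $\chi\ne1$ has the form $(1-\chi(x))b_\chi$. Hence $c(x)=G(x)+b-\sigma_xb$, with $b=\sum b_\chi$. The operator $b'=D-\sum\nabla_jG_j-b$ preserves weights and commutes with the $U_x$. It is therefore bounded.

Suppose the rank is $\nu$. Each nonzero $H_\mu$ is a $\mathfrak G$-module, so it has dimension at least $\nu$. Thus there is just one coset, and $H=\ell^2(\mu_0+\mathbb Z^n)\otimes S$ as in (2). Counting dimensions gives $\mathcal M_0=\mathfrak G=1\otimes\operatorname{End}S$. So $b=0$ and $b'$ is a constant matrix.

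The algebra $1\otimes\operatorname{End}S$ is the joint commutant of $\mathcal A$, $\mathcal A^o$ and the $e(t\cdot\nabla)$, so $J$ normalises it. Hence $J=J_0\otimes C$, and (11) holds with $K=1$. The proof of (12) applies unchanged and shows that $b'$ is a potential. Section 4.3 identifies $J$ as type $(p,q)$. The converse is proved next.

## 6. Verifying the axioms

Fix a model. Let $W^s$ be the Sobolev spaces defined by the weights $(1+|\mu|)^s$. An operator has *order $k$* if it is bounded from $W^{s+k}$ to $W^s$ for every $s$. Let $\mathcal D^0$ be the algebra generated by $\mathcal A$, $\mathcal A^o$ and $\operatorname{End}S$. Its elements have order zero.

**Lemma 6.1.** *Let $\mathfrak X$ be a Lie algebra of order-one operators on the first tensor factor, with $[\mathfrak X,\mathcal D^0]\subset\mathcal D^0$. Let $D=\sum X_j\otimes G_j+V$, with $X_j\in\mathfrak X$ and $V\in\mathcal D^0$. Suppose that a sequence of potentials converges to $D-D_G$ in every norm $W^{s+1}\to W^s$. Then $D$ satisfies (A1)–(A3) and Poincaré duality.*

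*Proof.* Given $k$, write $D=D_G+Y+Z$. Here $Z$ is a potential, and $Y:W^{s+1}\to W^s$ is as small as we wish for $s=0,\dots,k$. By Kato–Rellich, $D$ is self-adjoint on $W^1$. By a Neumann series, $D_G+Y+i:W^{s+1}\to W^s$ is bijective for these $s$. Induction gives $\operatorname{Dom}D^k=W^k$.

This proves (A3). By min–max, the eigenvalues of $|D|$ grow like those of $|D_G|$, which gives (A1). By interpolation and duality, $D$ defines the same Sobolev scale.

For (A2) we use Higson's criterion [U, Theorem 4.1]. A triple is regular if $\mathcal A$ and $[D,\mathcal A]$ lie in degree zero of a filtered algebra $\bigcup\mathcal D^k$ such that $\mathcal D^k$ has order $k$ and $[D^2,\mathcal D^k]\subset\mathcal D^{k+1}$. Let $\mathcal D^k$ be spanned over $\mathcal D^0$ by products of at most $k$ elements of $\mathfrak X$. Then $[\mathfrak X,\mathcal D^k]\subset\mathcal D^k$ and $D^2\in\sum g_{ij}X_iX_j+\mathcal D^1$. So the criterion applies.

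The segment from $D_G$ to $D$ is norm-continuous in $B(W^1,W^0)$, so the two operators have the same index pairings. As a bimodule, each model is the standard one, of type $(0,0)$, with its right action composed with an automorphism. Under this identification $D_G$ changes by a constant matrix. Poincaré duality now follows from the standard case [C2, CL]. ∎

The chain
$$z_0=\sum_\pi\operatorname{sgn}(\pi)\,(U_{e_{\pi1}}\cdots U_{e_{\pi n}})^*\otimes U_{e_{\pi1}}\otimes\dots\otimes U_{e_{\pi n}}$$
is a Hochschild cycle [GVF, Lemma 12.15]. We have $\pi_{D_G}(z_0)=s_n(G)$, which is a nonzero multiple of $\Gamma$. Below, $[\mathcal A,\mathcal B]$ denotes the algebraic span of commutators.

**Lemma 6.2.** *Let $\theta$ be nondegenerate, and let $[D,\mathcal A]\subset\mathcal B=\mathcal A\otimes\operatorname{End}S$. If $\pi_D(z_0)-s_n(G)\in[\mathcal A,\mathcal B]$, then (A5) holds.*

*Proof.* The span $\Omega_D^n$ of the operators $a_0[D,a_1]\cdots[D,a_n]$ is a sub-bimodule of $\mathcal A\otimes\operatorname{End}S$. Since $\mathcal A$ is simple with centre $\mathbb C$, it equals $\mathcal A\otimes F$ for a subspace $F\subset\operatorname{End}S$. Applying $\tau\otimes\mathrm{id}$ to $\pi_D(z_0)$ shows that $s_n(G)\in F$. So
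$$\pi_D(z_0)-s_n(G)\in(\mathcal A\otimes F)\cap([\mathcal A,\mathcal A]\otimes\operatorname{End}S)=[\mathcal A,\Omega_D^n].$$
Up to sign, $[a_0[D,a_1]\cdots[D,a_n],a_{n+1}]$ is the image under $\pi_D$ of the boundary of $a_0\otimes\dots\otimes a_{n+1}$. Subtracting a boundary from $z_0$ and rescaling gives the required cycle. ∎

Now let $D=D_G+V$ with $V$ a potential. Lemma 6.1 applies with $\mathfrak X=\operatorname{span}\{\nabla_j\}$.

If $V$ is a constant matrix, then $\pi_D=\pi_{D_G}$, and (A5) holds for every $\theta$. This completes the proof of Theorem D.

In general, $[D,\cdot\,]$ and $[D_G,\cdot\,]$ differ by the inner derivation $[w,\cdot\,]:\mathcal A\to\mathcal B$. Their $n$-th cup powers are cohomologous, so their pairings with $z_0$ agree in $\mathcal B/[\mathcal A,\mathcal B]$. Lemma 6.2 gives (A5). This completes the proof of Theorem B. ∎

**Example 6.3 (irreducibility does not bound the rank).** Tensor the model of type $(0,0)$ with $\mathbb C^3$, and tensor $J$ with complex conjugation. Choose purely imaginary Hermitian matrices $T_1,\dots,T_n$ of norm less than $1/2$ that act irreducibly on $\mathbb C^3$. Small multiples of two rotation generators suffice. Put
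$$D=\sum(\nabla_j+T_j)G_j.$$
The proofs above show that this is an equivariant real spectral triple, of rank $3\nu$. Its intersection form is three times the standard one.

An operator commuting with $\mathcal A$ and $D$ commutes with each $G_j$, and hence with each $\nabla_j+T_j$. It then commutes with $\nabla_j$, which is the nearest-integer function of $\nabla_j+T_j$, and so with $T_j$. It is therefore scalar. So the triple is irreducible in the sense of [V], but it is not in the list given there.

## 7. Proof of Theorem C

Let $\theta$ be nondegenerate and not Diophantine. Choose $k_m\in\mathbb Z^n$, with $|k_m|\ge2^m$ strictly increasing, and $\eta_m\in\theta k_m+\mathbb Z^n$ with $0<|\eta_m|\le|k_m|^{-m}$. Then
$$\sum_m|k_m|^s|\eta_m|<\infty\quad\text{for every }s.\tag{13}$$
Choose real unit vectors $v_m\perp\eta_m$. If $n\ge3$, require also $v_m\perp k_m$.

Work in the model of type $(0,0)$, where $H^\infty=\mathcal A\otimes S$. Put
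$$h_m=U_{k_m}+U_{-k_m},\qquad w_m=h_m\otimes G(v_m),\qquad X_j=\delta_j+\sum_mv_{m,j}\operatorname{ad}h_m,$$
and
$$D=\sum_jX_j\otimes G_j=D_G+\sum_m(w_m+\epsilon'Jw_mJ^{-1}).$$

**Axioms (A1)–(A4).** The commutator $[U_{\pm k_m},U_x]$ is a multiple of $U_{x\pm k_m}$, with coefficient of modulus $2|\sin(\pi x\cdot\eta_m)|\le2\pi|x||\eta_m|$. So $\operatorname{ad}h_m:W^{s+1}\to W^s$ has norm $O(|k_m|^{|s|}|\eta_m|)$. By (13) the series converge in all these norms. Thus the $X_j$ are continuous derivations of $\mathcal A$, and (A4) holds.

Every continuous derivation $X$ of $\mathcal A$ has order one. Indeed, write $X(U_x)U_x^*=\sum_k\varphi_k(x)U_k$. The Leibniz rule gives $|\varphi_k(x)|\le|x|_1\max_j|\varphi_k(e_j)|$, and the maximum decreases rapidly in $k$. Lemma 6.1 therefore applies, with $\mathfrak X$ the Lie algebra of all continuous derivations.

**Orientability.** Use the complex $(\mathcal B\otimes\Lambda,\partial)$ of §3. On $\mathcal B$, take the submultiplicative $\sigma$-invariant norms $\|\sum U_k\otimes T_k\|_{(s)}=\sum(1+|k|)^s\|T_k\|$ for $s\ge0$. We have
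$$\mathbf c=\mathbf G-\sum_m\partial w_m,\qquad\|w_m\|_{(s)}=O(|k_m|^s),\qquad\|\partial w_m\|_{(s)}=O(|k_m|^s|\eta_m|).$$
We show that $\mathbf c^n-\mathbf G^n$ has a primitive in $\mathcal B\otimes\Lambda$. Expand it as an absolutely convergent sum of words in the closed forms $\mathbf G$ and $-\partial w_m$.

First consider a word with at least two factors of the second kind, and let $m$ be its largest index. Keep one factor $\partial w_m$, and delete $\partial$ from another such factor. Up to sign this gives a primitive, of norm $O(|k_m|^{ns}|\eta_m|)$. There are at most $(m+1)^n$ such words for each $m$. By (13), these primitives are summable in every norm.

Next consider the words with exactly one factor $-\partial w_m$. They add up to $\sum_\pm(U_{\pm k_m}\otimes T_m^\pm)\zeta_1\cdots\zeta_n$ for some matrices $T^\pm_m$. The automorphism $\sigma_j$ multiplies $U_{\pm k_m}$ by $1\pm2\pi i\eta_{m,j}+O(|\eta_m|^2)$. Hence
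$$T_m^\pm=\mp2\pi i\,\frac{d}{dt}\Big|_{t=0}s_n\big(G_1+t\eta_{m,1}G(v_m),\dots,G_n+t\eta_{m,n}G(v_m)\big)+O(|\eta_m|^2).$$
Since $s_n$ is alternating, the derivative is $(\eta_m\cdot v_m)s_n(G)=0$. So $T_m^\pm=O(|\eta_m|^2)$. Choose $j$ with $|\eta_{m,j}|$ maximal, omit $\zeta_j$, and divide by $e(\pm\eta_{m,j})-1$. Up to sign this gives a primitive of norm $O(|k_m|^s|\eta_m|)$. These primitives are also summable.

The coefficient of $\zeta_1\cdots\zeta_n$ in $\mathbf c^n$ is therefore $s_n(G)+\sum_j(\sigma_jT_j-T_j)$, with $T_j\in\mathcal B$. Substituting $[D,U_x]=c(x)U_x$ shows that $\pi_D(z_0)$ is the image of this coefficient under $\sigma_{-(1,\dots,1)}$. Since $\sigma_xT-T=[U_x,TU_x^*]$, Lemma 6.2 gives (A5).

**Failure of rigidity.** In (1) we have $b_{k_m}=G(v_m)$, which does not tend to $0$. For a triple of the form (3), the $b_k$ are Fourier coefficients of $w$ and decrease rapidly. The norms $\|b_k\|$ are invariants of the triple, so our triple is not of that form.

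Finally, let $n\geq3$. The decomposition $\mathcal B=\mathcal A\otimes\mathcal C$ is intrinsic. So is the space $\mathfrak d$ of derivations $a\mapsto(\mathrm{id}\otimes\phi)([D,a])$, where $\phi\in\mathcal C^*$. For a triple of the form (3), each element of $\mathfrak d$ is a combination of the $\delta_j$ plus an inner derivation. Hence $[\mathfrak d,\mathfrak d]$ consists of inner derivations. This property is preserved under pull-back by any $*$-automorphism.

In our example, $X_j\in\mathfrak d$. With $a_j=\sum_{m\le M}v_{m,j}h_m$, we have
$$[X_i,X_j]=\lim_{M\to\infty}\operatorname{ad}\big(\delta_ia_j-\delta_ja_i+[a_i,a_j]\big).$$
The term $[a_i,a_j]$ converges in $\mathcal A$, because $\|[h_l,h_m]\|_{(s)}=O(|k_m|^{s+1}|\eta_m|)$ for $l\le m$. The remaining terms have Fourier coefficient $k_{m,i}v_{m,j}-k_{m,j}v_{m,i}$ at $k_m$. Since $v_m\perp k_m$, the squares of these coefficients sum over $i<j$ to $|k_m|^2$. So they are unbounded for some pair $i,j$.

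By nondegeneracy, the coefficients at $k\neq0$ are determined by the derivation. Hence this $[X_i,X_j]$ is not inner, and no pull-back of the triple has the form (3). ∎

**What remains open.** We have not classified non-equivariant triples of rank greater than $\nu$. For non-Diophantine two-tori, we do not know whether every rank-two triple takes the form (3) after an automorphism.
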